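\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cla}[1]{\prescript{\mathrm{cl}}{}{#1}}
\newcommand{\on}{\,\mathrm{on}\,}
\newcommand{\mmod}{/\!\!/}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
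\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}

\title{A criterion for pro-cdh descent on spectral algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

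\begin{document}

\begin{abstract}
Kelly, Saito, and Tamme proved pro-cdh descent for proper, almost finitely presented modifications of derived schemes, and asked whether it holds for spectral schemes. We show that it does, and we determine exactly which morphisms satisfy it. Let $f\colon Y\to X$ be any morphism of quasi-compact, quasi-separated spectral algebraic spaces which is an isomorphism outside a constructible closed subset $Z$. Then algebraic $K$-theory satisfies pro-descent for all base changes of $f$ if and only if each homotopy sheaf of the fibre of $\cO_X\to f_*\cO_Y$ is killed by a power of an ideal defining $Z$. In that case every connective localizing invariant does so.

As applications, we obtain a converse to pro-cdh descent for Noetherian schemes, and pro-descent for the classical admissible blowups of every sheafy Tate ring.
\end{abstract}

\maketitle
\tableofcontents

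\section{Introduction}

Let $X$ be a quasi-compact, quasi-separated (qcqs) scheme, $Z\subseteq |X|$ a closed subset with quasi-compact complement $U$, and $f\colon Y\to X$ a qcqs morphism which is an isomorphism over $U$. A cohomology theory $E$ and the formal completions along $Z$ give a square of pro-spectra
\begin{equation}\label{eq:square}
\begin{tikzcd}
E(X)\ar[r]\ar[d] & E(X^\wedge_Z)\ar[d]\\
E(Y)\ar[r] & E(Y^\wedge_Z).
\end{tikzcd}
\end{equation}
We say that \emph{$E$ satisfies pro-descent for $f$} if this square is weakly cartesian, that is, if its total fibre vanishes after every Postnikov truncation. For abstract blowups, this property is known as pro-cdh descent.

Kerz, Strunk, and Tamme \cite{KST} established it for $K$-theory when $X$ is Noetherian and $f$ is proper, following work of Morrow \cite{Mor} and others. Kelly, Saito, and Tamme \cite[Thm.~A, Thm.~4.6]{KeST} removed the Noetherian hypothesis by using derived completions. Their theorem applies to connective localizing invariants and to proper, locally almost finitely presented (lafp) morphisms of qcqs derived schemes. Its proof rests on the derived blowups of Khan and Rydh, and the case of spectral schemes is left open in \cite[Rem.~1.2]{KeST}.

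One would like to know not only whether the theorem extends, but for which $f$ it is true. The next two examples, whose conclusions follow from Theorem~\ref{thmA} below, show that properness and finite presentation are neither sufficient nor necessary.

\begin{ex}\label{ex:fp}
Let $P=\Q[x,y]$ and $\fm=(x,y)$. Let $A$ be the trivial square-zero extension of $P$ by $\bigoplus_{N\geq 2}P/(x^N,y^N)$, and put $X=\Spec(A)$ and $Z=V(x,y)$. Let $Y\to X$ be the classical base change of the blowup of $\Spec(P)$ in $\fm$. This is a projective, finitely presented abstract blowup of classical schemes. The ideals $(x^N,y^N)$ and $\fm^N$ agree on the blowup, so the kernel of $A\to H^0(Y,\cO_Y)$ contains $\bigoplus_N \fm^N/(x^N,y^N)$. No power of $y$ kills this module, since $y^{N-2}\cdot x^{N-1}y\neq 0$ in the $N$-th summand. It follows that $K$-theory does not satisfy pro-descent for $Y\to X$, even with derived completions.
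\end{ex}

\begin{ex}\label{ex:nonsep}
Let $V$ be a valuation ring with primes $0\subsetneq\fp\subsetneq\fm$. Choose $0\neq g\in\fp$ and $h\in\fm\setminus\fp$, and let $Z=V(g)$. Glue two copies of $X=\Spec(V)$ along $D(h)$ to obtain a non-separated morphism $Y\to X$. Then $H^0(Y,\cO_Y)=V$, and $H^1(Y,\cO_Y)=V[h^{-1}]/V$ is killed by $g$. It follows that $K$-theory satisfies pro-descent for $Y\to X$.
\end{ex}

What matters in both examples is the torsion in the cohomology of the structure sheaf. We call $f$ an \emph{isogeny along $Z$} if, locally on $X$, each homotopy sheaf of $\fib(\cO_X\to f_*\cO_Y)$ is killed by a power of a finitely generated ideal defining $Z$. Here $f_*$ is the derived direct image, and the power may depend on the degree. For classical schemes, this is a condition on the kernel and cokernel of $\cO_X\to R^0f_*\cO_Y$ and on the sheaves $R^if_*\cO_Y$ for $i>0$.

We call a localizing invariant \emph{convergent} if it sends sufficiently connective maps of connective $\E_1$-rings to maps of any prescribed connectivity (Definition~\ref{dfn:convergent}). The connective invariants treated in \cite{KeST}, such as $K$, $\THH$, and $\TC$, are convergent. Our main result is the following.

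\begin{introthm}\label{thmA}
Let $f\colon Y\to X$ be a morphism of qcqs spectral algebraic spaces which is an isomorphism outside a closed subset $Z\subseteq|X|$ with quasi-compact complement. Fix an \'etale covering of $X$ by affine spectral schemes $X_\alpha$. The following are equivalent.
\begin{enumerate}
\item The morphism $f$ is an isogeny along $Z$.
\item Every convergent localizing invariant satisfies pro-descent for $f$, and for the base change of $f$ to any qcqs $X'\to X$.
\item $\THH$ satisfies pro-descent for the base change of $f$ to each $X_\alpha$.
\item $K$-theory satisfies pro-descent for the base change of $f$ to any affine $X'\to X$.
\end{enumerate}
If $X$ is defined over $\Q$, these are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{4}
\item $K$-theory satisfies pro-descent for the base change of $f$ to each $X_\alpha$.
\end{enumerate}
\end{introthm}

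Structure sheaves are always connective. In (2), the invariant may be linear over any connective $\E_\infty$-ring over which $X'$ is defined. The morphism $f$ is not assumed to be proper, separated, or of finite type. Some condition on the invariant is needed, and ``weakly'' cannot be omitted; see Example~\ref{ex:convergent}.

\begin{rem}
We do not know whether (5) implies (1) when $X$ is not defined over $\Q$.
\end{rem}

Proper lafp modifications are isogenies by Lurie's direct image theorem. We thus recover the descent theorem of Kelly, Saito, and Tamme and answer their question.

\begin{introcor}\label{corB}
Every convergent localizing invariant satisfies pro-descent for every proper lafp morphism of qcqs spectral algebraic spaces which is an isomorphism outside $Z$.
\end{introcor}

In the Noetherian case, the criterion shows that the theorem of \cite{KST} has a converse.

\begin{introcor}\label{corC}
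Let $f\colon Y\to X$ be a finite type morphism of Noetherian classical schemes which is an isomorphism over $U=X\setminus Z$. The conditions of Theorem~\ref{thmA} hold if and only if the closure of $U$ in $Y$ is proper over $X$.
\end{introcor}

Classical blowups of non-Noetherian schemes need not be finitely presented, so the theorem of \cite{KeST} does not cover them. For models of Tate rings, the criterion becomes a familiar analytic condition.

\begin{introcor}\label{corD}
Let $R$ be a complete Tate ring, $A\subseteq R$ a ring of definition, and $g\in A$ a topologically nilpotent unit of $R$. Let $\fa=(a_0,\dots,a_s)\subseteq A$ contain a power of $g$, and let $Y$ be the classical blowup of $\Spec(A)$ in $\fa$. The square
\[
\begin{tikzcd}
E(A)\ar[r]\ar[d] & \{E(A/g^n)\}_n\ar[d]\\
E(Y)\ar[r] & \{E(Y/g^n)\}_n
\end{tikzcd}
\]
is weakly cartesian for all convergent localizing invariants $E$ of $\Z$-linear $\infty$-categories if and only if the rational covering of $\mathrm{Spa}(R,R^\circ)$ defined by $a_0,\dots,a_s$ has exact augmented \v{C}ech complex for $\cO$. This holds for all $\fa$ if $R$ is sheafy, for instance if $R$ is perfectoid.
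\end{introcor}

\subsection*{Structure of the arguments and the paper}

Section~\ref{sec:prelim} collects preliminaries. The implication (1)$\Rightarrow$(2) is proved in Sections~\ref{sec:modifications} and~\ref{sec:descent}. As in \cite{KST,KeST}, flattening reduces it to a blowup and to a morphism which is close to being affine. Both cases need new arguments.

In place of derived blowups and their semi-orthogonal decompositions, we blow up only two elements at a time. This idea comes from the reduction to Laurent coverings in Tate's acyclicity theorem \cite{Tate}. Such a blowup makes sense over any connective $\E_\infty$-ring. It has two affine charts, so the excision theorem of Land and Tamme \cite{LT} applies to it directly (Proposition~\ref{prop:laurent}).

Since $f$ need not be proper, flattening does not produce a finite morphism. It only makes the fibres of the closure of $U$ affine. We treat this case by stratifying the base and completing along the strata (Proposition~\ref{prop:affine-fibres}).

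The converse implications are proved in Section~\ref{sec:converse} by trace methods. Section~\ref{sec:applications} contains the proofs of the corollaries.

\subsection*{Related work}

Proposition~\ref{prop:affine} is a form of the pro-excision theorem \cite[Thm.~2.32]{LT}, and its proof follows that theorem and \cite[Prop.~4.2]{KeST}. The construction in Lemma~\ref{lem:YN} is adapted from \cite[Lemma~2.2]{KeST}. For $Z=V(p)$, our isogenies of modules are the quasi-isogenies of \cite{AMMN}.

Pro-cdh descent for a class of Noetherian algebraic stacks was proved in \cite{BKRS}; we do not treat stacks. A different approach, due to Clausen and Scholze, describes the limit of $K(X^\wedge_Z)$ by nuclear modules. See \cite{Efimov}, as well as \cite{Andreychev} for descent on adic spaces and \cite{BenMoshe} for even ring spectra. Consequences of \cite{KeST} for non-Noetherian Tate rings are discussed in \cite[\S4.2]{DYZ}.

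\section{Preliminaries on spectral algebraic geometry}\label{sec:prelim}

\subsection{Spectral algebraic spaces}

From now on, a \emph{space} is a qcqs spectral algebraic space in the sense of \cite{SAG}, and $\cla W$ denotes the classical truncation of a space $W$. Throughout, $A$ is a connective $\E_\infty$-ring. We write $\Gamma$ for derived global sections. A map is \emph{$n$-connective} if its fibre is.

An \emph{excision square} is the cartesian square formed by a quasi-compact open $V\subseteq W$ and an \'etale morphism of spaces $W'\to W$ which is an isomorphism over the reduced complement of $V$. We use the following standard facts.

\begin{enumerate}
\item[(S1)] Let $Y$ be a space. Consider a class of spaces \'etale over $Y$ which contains the affine ones, and which contains the corner $W$ of an excision square whenever it contains the other three corners. Then it contains $Y$ \cite[Thm.~3.4.2.1]{SAG}.
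\item[(S2)] Direct image along a morphism of spaces preserves colimits, satisfies base change and the projection formula, and lowers connectivity by a bounded amount \cite[\S3.4.2]{SAG}.
\item[(S3)] Let $T\subseteq|W|$ be closed with quasi-compact complement. The category $\QCoh(W\on T)$ of sheaves supported on $T$ is compactly generated by its perfect objects. The sequence $\Perf(W\on T)\to\Perf(W)\to\Perf(W\setminus T)$ is exact, and localizing invariants send excision squares to cartesian squares. For spaces over $A$, we have $\Perf(W\times_AW')\simeq\Perf(W)\otimes_A\Perf(W')$. See \cite[Prop.~9.6.1.1, Cor.~9.4.3.8]{SAG} and \cite[App.~A]{CMNN}.
\end{enumerate}

\subsection{Localizing invariants and pro-spectra}

A map in $\Pro(\Sp)$ is a \emph{weak equivalence} if all its truncations $\tau_{\leq m}$ are equivalences. Equivalently, it induces an equivalence on mapping spectra into every bounded above spectrum. Weak equivalences therefore satisfy two-out-of-three and are stable under retracts, finite limits, and cofiltered limits.

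A weak equivalence induces isomorphisms on pro-homotopy groups. Conversely, suppose that a map of uniformly bounded below towers of $A$-modules induces such isomorphisms. By induction on the Postnikov tower, its truncations are then equivalences already in $\Pro(\Mod(A))$. Tensoring with a uniformly bounded below tower preserves these maps.

An \emph{$A$-linear localizing invariant} is a functor $E$ from small, stable, idempotent complete $A$-linear $\infty$-categories to spectra which takes exact sequences to fibre sequences. It need not preserve filtered colimits. We write $E(R)$ and $E(W)$ for its values on $\Perf(R)$ and $\Perf(W)$.

\begin{dfn}\label{dfn:convergent}
We call $E$ \emph{convergent} if for every $l$ there is an $m$ such that $E$ sends every $m$-connective map of connective $\E_1$-$A$-algebras to an $l$-connective map.
\end{dfn}

A convergent $E$ restricts to a convergent $A'$-linear invariant for every connective $\E_\infty$-$A$-algebra $A'$.

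\begin{lemma}\label{lem:twist}
If $E$ is convergent and $W$ is a space over $A$, then $E(-\otimes_A\Perf(W))$ is a convergent localizing invariant.
\end{lemma}

\begin{proof}
Tensor products preserve exact sequences, so this is a localizing invariant. It is convergent when $W$ is affine. Convergent invariants are closed under pullbacks, so the general case follows from (S1) and (S3).
\end{proof}

\begin{lemma}\label{lem:towers}
Let $\{R_n\}\to\{R'_n\}$ be a map of towers of connective $\E_1$-$A$-algebras which is a weak equivalence of pro-spectra. If $E$ is convergent, then $\{E(R_n)\}\to\{E(R'_n)\}$ is a weak equivalence.
\end{lemma}

\begin{proof}
For each $l$ there is an $m$ with $\tau_{\leq l}E(R)\simeq\tau_{\leq l}E(\tau_{\leq m}R)$ for all connective $R$. It thus suffices to show that $\{\tau_{\leq m}R_n\}\to\{\tau_{\leq m}R'_n\}$ is an equivalence of pro-algebras.

Let $C$ be a connective, $m$-truncated $\E_1$-$A$-algebra, and let $\mathsf T$ be the tensor algebra monad on connective $A$-modules. The bar resolution gives
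\[
\Map_{\Alg_A}(R,C)\simeq\Tot\Map_{\Mod(A)}(\mathsf T^\bullet R,C).
\]
Each term on the right is $m$-truncated and depends only on the $A$-module $\tau_{\leq m}R$. The map of towers is an equivalence on truncations in $\Pro(\Mod(A))$, so it induces an equivalence on each term after taking the colimit over $n$. Filtered colimits commute with totalizations of $m$-truncated objects. Hence $\colim_n\Map_{\Alg_A}(R'_n,C)\simeq\colim_n\Map_{\Alg_A}(R_n,C)$.
\end{proof}

Our main $K$-theoretic tool is the following result, which we use in its $A$-linear form.

\begin{thm}[{Land--Tamme \cite[Thm.~1.3, Rem.~1.18]{LT}}]\label{thm:LT}
Let $R_0=R_1\times_{R_{12}}R_2$ be a pullback of $\E_1$-$A$-algebras. The maps from $R_1$ and $R_2$ to $R_{12}$ factor naturally, and compatibly on $R_0$, through an $\E_1$-$A$-algebra $Q$ such that $E(R_0)\simeq E(R_1)\times_{E(Q)}E(R_2)$ for every localizing invariant $E$. The map underlying $Q\to R_{12}$ is the multiplication $R_1\otimes_{R_0}R_2\to R_{12}$.
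\end{thm}

\subsection{Formal completion}\label{subs:completion}

Let $X$ be a space and $Z\subseteq|X|$ a closed subset with quasi-compact complement $U$. Consider the functor on connective quasi-coherent $\E_\infty$-$\cO_X$-algebras which sends $\cB$ to a point if $\cB|_U=0$, and to $\emptyset$ otherwise. It preserves finite limits and filtered colimits, so it is corepresented by a pro-algebra. The relative spectrum of this pro-algebra is the \emph{formal completion} $X^\wedge_Z$. By the universal property, it commutes with base change along any morphism of spaces $W\to X$. We write $W^\wedge_Z=W\times_XX^\wedge_Z$.

Suppose that $X=\Spec(A)$ and that $Z=V(I)$ with $I=(g_1,\dots,g_r)$. Then the pro-algebra is the tower
\[
A_n=A\otimes_{A\{t_1,\dots,t_r\}}A,
\]
where $A\{t_1,\dots,t_r\}$ is the free $\E_\infty$-algebra and the two maps send $t_i$ to $g_i^n$ and to $0$; see \cite[Lemma~8.1.2.2]{SAG}. We have $\pi_0A_n=\pi_0A/(g_1^n,\dots,g_r^n)$. We keep this notation throughout.

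We also need completions of modules \cite[\S\S7.1, 7.3]{SAG}. For an ideal $\fb=(e_1,\dots,e_q)\subseteq\pi_0A$, put
\[
\Kos_n=\bigotimes_i\cofib(e_i^n\colon A\to A),\qquad M^\wedge_\fb=\lim_nM\otimes_A\Kos_n.
\]
This functor is lax symmetric monoidal, and $M\to M^\wedge_\fb$ becomes an equivalence after tensoring with $\Kos_1$. The shifts of $\Kos_1$ generate the modules supported on $V(\fb)$ under colimits, and $-\otimes_A\Kos_1$ is conservative on these modules. If $M$ is bounded below, then $M^\wedge_I\simeq\lim_nM\otimes_AA_n$ \cite[Lemma~8.1.2.3]{SAG}.

\subsection{Bounded torsion and isogenies}

Let $Z=V(I)\subseteq\Spec(A)$ as above.

\begin{dfn}
An $A$-module \emph{has bounded torsion} if it is bounded below and each of its homotopy groups is killed by a power of $I$. A map of $A$-modules or $A$-algebras is an \emph{isogeny} if its fibre has bounded torsion. A morphism of spaces $f\colon Y\to X$ is an \emph{isogeny along $Z\subseteq|X|$} if $\cO_X\to f_*\cO_Y$ is an isogeny on every affine space \'etale over $X$.
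\end{dfn}

The last condition can be tested on a single affine \'etale covering, by faithful flatness. Modules with bounded torsion form a thick subcategory, so isogenies satisfy two-out-of-three.

\begin{lemma}\label{lem:bounded}
Let $B$ be a connective $\E_\infty$-$A$-algebra.
\begin{enumerate}
\item Let $M$ and $N$ be connective $B$-modules. If $I^c$ kills $\pi_iM$ for $i\leq d$, then $I^{c(d+1)}$ kills $\pi_i(M\otimes_BN)$ for $i\leq d$. Consequently, isogenies of connective $\E_\infty$-algebras and isogenies of spaces are stable under base change.
\item An almost perfect $B$-module supported over $Z$ has bounded torsion.
\item If $M$ has bounded torsion, then so does $M^\wedge_\fb$ for every finitely generated ideal $\fb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter $\tau_{\leq d}M$ by its $d+1$ Postnikov layers. Every element of $I^c$ acts null-homotopically on each layer, hence on its tensor product with $N$. For spaces, use (S2).

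(2) This is the argument in \cite[Prop.~4.2]{KeST}. The module $\tau_{\leq m}M$ is compact among $m$-truncated modules, and its colimit under multiplication by $g\in I$ vanishes. So a power of $g$ acts null-homotopically on it.

(3) Completion lowers connectivity by at most one, so $\pi_i(M^\wedge_\fb)=\pi_i((\tau_{\leq i+2}M)^\wedge_\fb)$. A power of each $g\in I$ acts null-homotopically on $\tau_{\leq i+2}M$, as one sees from its finite Postnikov tower. The same then holds for its completion.
\end{proof}

\begin{lemma}\label{lem:formal-functions}
For a bounded below $A$-module $M$ supported on $Z$, the following are equivalent.
\begin{enumerate}
\item $M$ has bounded torsion.
\item The map $M\to\{M\otimes_AA_n\}_n$ is a weak equivalence.
\item Each pro-group $\{\pi_i(M\otimes_AA_n)\}_n$ is isomorphic to a constant one.
\item $M^\wedge_I$ has bounded torsion.
\end{enumerate}
\end{lemma}

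\begin{proof}
(1)$\Rightarrow$(2). Using the Postnikov tower, we may assume that $M$ is a discrete module over $C=\pi_0A/I^c$. The universal property of the completion gives an equivalence of pro-algebras $C\simeq\{C\otimes_AA_n\}_n$. Now apply $M\otimes_C-$.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(4). By the Milnor sequence, $\pi_i(M^\wedge_I)$ embeds in $\pi_i(M\otimes_AA_n)$ for large $n$. The latter is a $\pi_0A_n$-module.

(4)$\Rightarrow$(1). Both $M$ and $M^\wedge_I$ are supported on $Z$. The map between them becomes an equivalence after tensoring with the Koszul complex of $I$, so it is an equivalence.
\end{proof}

\begin{rem}\label{rem:derived}
For a derived ring $A$, the completion used in \cite{KeST} is the tower of derived quotients $A'_n=A\mmod(g_1^n,\dots,g_r^n)$. The proof of (1)$\Rightarrow$(2) also works for this tower, using its universal property among derived rings. Since $A_m$ and $A'_n$ have bounded torsion, both maps
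\[
\{A_m\}_m\longrightarrow\{A_m\otimes_AA'_n\}_{m,n}\longleftarrow\{A'_n\}_n
\]
are weak equivalences. Hence so is the canonical map $\{A_n\}\to\{A'_n\}$. By Lemmas~\ref{lem:twist} and~\ref{lem:towers} and Zariski descent, the two completions give weakly equivalent squares \eqref{eq:square} for every convergent $E$.
\end{rem}

\section{Modifications of spectral algebraic spaces}\label{sec:modifications}

In this section, $X=\Spec(A)$, $Z=V(g)$ for a single element $g\in\pi_0A$, and $U=D(g)$.

\subsection{Laurent blowups}

Let $a,b\in\pi_0A$. Define $B_1=A\{x\}\otimes_{A\{t\}}A$, where $t$ maps to $ax-b$ and to $0$. Thus an $A$-algebra map $B_1\to C$ consists of a point $x\in\Omega^\infty C$ and a path from $ax$ to $b$. Define $B_2$ in the same way, with a variable $y$ and the relation $by-a$.

If $x$ is a unit with inverse $y$, then multiplication by $y$ identifies paths from $ax$ to $b$ with paths from $a$ to $by$. This gives an equivalence $B_1[x^{-1}]\simeq B_2[y^{-1}]$, and we call this algebra $B_{12}$. The \emph{Laurent blowup} $\widetilde X\to X$ of $(a,b)$ is obtained by gluing $\Spec(B_1)$ and $\Spec(B_2)$ along $\Spec(B_{12})$. We put
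\[
B_0=\Gamma(\widetilde X,\cO)=B_1\times_{B_{12}}B_2.
\]

\begin{lemma}\label{lem:laurent}
Suppose that $a$ divides a power of $g$. Then $B_0$ is connective, and the maps $A\to B_0$ and $B_1\otimes_{B_0}B_2\to B_{12}$ are isogenies.
\end{lemma}

\begin{proof}
We have $\pi_0B_1=\pi_0A[x]/(ax-b)$, and similarly for $B_2$ and $B_{12}$. So $\pi_0B_1\oplus\pi_0B_2\to\pi_0B_{12}$ is surjective, and $B_0$ is connective. Moreover, $\cla{\widetilde X}$ is a closed subscheme of $\mathbb P^1_{\pi_0A}$. Hence $\widetilde X\to X$ is proper, and it is lafp by construction.

When $a$ is invertible, the pairs consisting of $x$ and a path from $ax$ to $b$ form a contractible mapping space, and the relation $by=a$ makes $y$ invertible. Therefore
\[
B_1[a^{-1}]\simeq A[a^{-1}],\qquad B_2[a^{-1}]\simeq B_{12}[a^{-1}].
\]
In particular, $\widetilde X\to X$ is an isomorphism over $U$. The direct image of an almost perfect sheaf under a proper lafp morphism is almost perfect \cite[Thm.~5.6.0.2]{SAG}. So $A\to B_0$ is an isogeny by Lemma~\ref{lem:bounded}(2).

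The map $B_1\otimes_AB_2\to B_{12}$ is surjective on $\pi_0$. It is almost of finite presentation, since both sides are so over $A$. Hence $B_{12}$ is an almost perfect module over $B_1\otimes_AB_2$ \cite[Cor.~5.2.2.2]{SAG}. The map is an equivalence over $U$, so it is an isogeny by Lemma~\ref{lem:bounded}(2).

Finally, $B_0\otimes_AB_0\to B_0$ is a left inverse of a base change of $A\to B_0$, so it is an isogeny. Its base change $B_1\otimes_AB_2\to B_1\otimes_{B_0}B_2$ is one as well. We conclude by two-out-of-three.
\end{proof}

\subsection{The closure of $U$}

Let $f\colon Y\to X$ be a morphism of spaces which is an isomorphism over $U$. We write $\ol Y\subseteq\cla Y$ for the schematic closure of $\cla U$. Its ideal is the $g$-power torsion of $\pi_0\cO_Y$. The morphism $\ol Y\to Y$ is usually not an isogeny, but it can be approximated by isogenies.

\begin{lemma}\label{lem:YN}
For each $N\geq1$ there is a closed immersion $Y_N\to Y$ which is an isogeny along $f^{-1}(Z)$, and such that $\cla Y_N$ is cut out by the kernel of $g^N$ on $\pi_0\cO_Y$.
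\end{lemma}

\begin{proof}
Let $P=\tau_{\geq0}\fib(g^N\colon\cO_Y\to\cO_Y)$. Its homotopy sheaves are killed by $g^{2N}$. The free $\E_\infty$-algebra $\Sym(P)$ has two augmentations: $\varepsilon_0$, induced by the zero map, and $\varepsilon_1$, induced by the canonical map $P\to\cO_Y$. Let $Y_N$ be the relative spectrum of $\cO_Y\otimes_{\Sym(P)}\cO_Y$, formed with these two maps. Then $\pi_0\cO_{Y_N}$ is the quotient of $\pi_0\cO_Y$ by the image of $\pi_0P$, and this image is the kernel of $g^N$.

The fibre of $\varepsilon_0$ is $\bigoplus_{j\geq1}(P^{\otimes j})_{h\Sigma_j}$. By Lemma~\ref{lem:bounded}(1) and the homotopy orbit spectral sequence, $\pi_d$ of each summand is killed by $g^{2N(d+1)^2}$. This bound does not depend on $j$. So $\varepsilon_0$ is an isogeny, and so is its base change $\cO_Y\to\cO_{Y_N}$ along $\varepsilon_1$.
\end{proof}

We use two facts on limits of qcqs classical algebraic spaces \cite[Thms.~C, D]{Rydh}. First, every such space over an affine base is a cofiltered limit of finitely presented ones, with affine transition maps. Second, if a cofiltered limit of qcqs algebraic spaces with affine transition maps is affine, then all sufficiently late terms are affine.

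\begin{prop}\label{prop:flatten}
There is a finitely generated ideal $\fa\subseteq\pi_0A$, containing a power of $g$, with the following property. Let $A'$ be a connective $\E_\infty$-$A$-algebra such that $\fa\,\pi_0A'$ is principal, and put $Y'=Y\times_AA'$. Then all fibres of $\ol{Y'}\to\Spec(\pi_0A')$ are affine.
\end{prop}

\begin{proof}
All spaces and fibre products in this proof are classical. Write $\cla Y=\lim Y_\lambda$ with $Y_\lambda$ finitely presented over $\pi_0A$. The limit of the $Y_\lambda|_U$ is the affine scheme $\cla U$, so $Y_\lambda|_U$ is affine for some $\lambda$. The section $\cla U\to Y_\lambda|_U$ is then a closed immersion. Let $Y_0\subseteq Y_\lambda$ be the schematic image of $\cla Y$. It is of finite type over $\pi_0A$ and maps isomorphically onto $\cla U$ over $U$. The morphism $\cla Y\to Y_0$ is affine.

By the flattening theorem \cite[Thm.~5.7.9]{RG}, there is a finitely generated ideal $\fa$ with $V(\fa)\subseteq Z$ such that the strict transform $Y_0^{\mathrm{st}}\to\Bl_\fa(\cla X)$ is flat and finitely presented.

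Given $A'$, let $C$ be the quotient of $\pi_0A'$ by its $g$-power torsion. A generator of $\fa C$ divides a power of $g$, so it is a non-zero divisor. Hence $\Spec(C)\to\cla X$ lifts to the blowup. The pullback $W\to\Spec(C)$ of $Y_0^{\mathrm{st}}$ is flat, finitely presented, and an isomorphism over the dense open subset $D(g)$. For a flat, finitely presented morphism, the dimension of the fibres is lower semicontinuous on the base. (For algebraic spaces, apply this to an affine \'etale covering.) So the fibres of $W$ have dimension at most zero, and are therefore finite schemes.

The structure sheaf of $\ol{Y'}$ has no $g$-torsion, so $\ol{Y'}$ is a closed subspace of $\cla Y\times_{\pi_0A}C$. It is contained in the preimage of the closed subspace $W\subseteq Y_0\times_{\pi_0A}C$, since that preimage contains everything over $D(g)$. Thus $\ol{Y'}\to W$ is affine, and the claim follows.
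\end{proof}

\section{Pro-descent for convergent localizing invariants}\label{sec:descent}

Fix $X=\Spec(A)$, $Z=V(I)$, and a convergent $A$-linear localizing invariant $E$. For an $A$-linear $\infty$-category $\cC$, put
\[
F(\cC)=F_Z(\cC)=\bigl\{\fib\bigl(E(\cC)\to E(\cC\otimes_A\Perf(A_n))\bigr)\bigr\}_n\in\Pro(\Sp).
\]
This is a tower of localizing invariants. For a space $W$ over $A$, we have $F(W)=\fib(E(W)\to E(W^\wedge_Z))$. So pro-descent for $Y\to X$ means that $F(X)\to F(Y)$ is a weak equivalence. Since completion commutes with base change, $F$ does not change when we pass to a connective $\E_\infty$-$A$-algebra as the base ring.

We first treat affine isogenies, Laurent blowups, and isogenies with affine fibres. The general case then follows from Proposition~\ref{prop:flatten}.

\begin{prop}\label{prop:affine}
If $R\to R'$ is an isogeny of connective $\E_1$-$A$-algebras, then $F(R)\to F(R')$ is a weak equivalence.
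\end{prop}

\begin{proof}
Write $R_n=R\otimes_AA_n$, $R'_n=R'\otimes_AA_n$, and $J=\fib(R\to R')$. The pullback $P_n=R'\times_{R'_n}R_n$ is connective, because $\pi_0R'\to\pi_0R'_n$ is surjective. The fibre of $R\to P_n$ is the fibre of $J\to J\otimes_AA_n$. By Lemma~\ref{lem:formal-functions}, $R\to\{P_n\}$ is a weak equivalence.

Theorem~\ref{thm:LT} gives a tower of connective algebras $Q_n$ with $E(P_n)\simeq E(R')\times_{E(Q_n)}E(R_n)$. Consider the maps
\[
R'\otimes_RR_n\longrightarrow R'\otimes_{P_n}R_n\simeq Q_n\longrightarrow R'_n.
\]
The composite is an equivalence. The first map is a weak equivalence of towers: it is one on each term of the bar constructions, and each truncation depends only on a finite skeleton. So $\{Q_n\}\to\{R'_n\}$ is a weak equivalence. By Lemma~\ref{lem:towers}, we may replace $\{E(P_n)\}$ by $E(R)$ and $\{E(Q_n)\}$ by $\{E(R'_n)\}$ in the above pullback, up to weak equivalence. This is the assertion.
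\end{proof}

\begin{prop}\label{prop:laurent}
Suppose that $Z=V(g)$ and that $a$ divides a power of $g$. Let $\widetilde X\to X$ be the Laurent blowup of $(a,b)$. Then $F(W)\to F(W\times_X\widetilde X)$ is a weak equivalence for every space $W$ over $X$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:twist}, we may replace $E$ by $E(-\otimes_A\Perf(W))$ and assume that $W=X$. Let $Q$ be the algebra which Theorem~\ref{thm:LT} attaches to $B_0=B_1\times_{B_{12}}B_2$. The map in question factors as
\[
F(A)\longrightarrow F(B_0)\simeq F(B_1)\times_{F(Q)}F(B_2)\longrightarrow F(B_1)\times_{F(B_{12})}F(B_2)\simeq F(\widetilde X).
\]
By Lemma~\ref{lem:laurent}, $A\to B_0$ and $Q\to B_{12}$ are isogenies of connective algebras. So both arrows are weak equivalences by Proposition~\ref{prop:affine}.
\end{proof}

For a closed subset $T\subseteq|X|$ with quasi-compact complement and a space $W$ over $X$, we write $F(W\on T)$ for the value of $F$ on the perfect complexes supported over $T$. We use the same notation for $\E_\infty$-$A$-algebras.

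\begin{lemma}\label{lem:stratum}
Let $Y$ be a space over $A$ such that $A\to\Gamma(Y,\cO_Y)$ is an isogeny. Let $T=V(\fb)$ with $\fb=(e_1,\dots,e_q)\subseteq\pi_0A$, and suppose that the closed subspace $Y_T\subseteq\cla Y$ defined by $\fb$ is affine. Then $F(X\on T)\to F(Y\on T)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $\cG$ be a discrete quasi-coherent sheaf on $Y$ supported over $T$. It is the union of its subsheaves killed by powers of $\fb$, and each of these is a finite extension of sheaves on the affine scheme $Y_T$. So $\cG$ has no higher cohomology, and it has a non-zero section unless it vanishes. Together with (S2), this shows that $\Gamma$ is t-exact and conservative on $\QCoh(Y\on T)$.

Put $R=\Gamma(Y,\cO_Y)$. This $\E_\infty$-ring need not be connective. Since $\cO_Y$ is compact, the functor $\Mod(R)\to\QCoh(Y)$ is fully faithful, with right adjoint $\Gamma$. Both functors preserve objects supported over $T$. By conservativity, they restrict to an equivalence $\Mod(R\on T)\simeq\QCoh(Y\on T)$.

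The modules $\Kos_n$ for $\fb$, and the fibres of their transition maps, are connective and supported on $T$. By t-exactness, the terms of the tower $R\otimes_A\Kos_n=\Gamma(Y,\cO_Y\otimes_A\Kos_n)$ are connective, and so are the fibres of its transition maps. Hence the $\E_\infty$-ring $R^\wedge_\fb$ is connective. The same holds for $A^\wedge_\fb$. The map $A^\wedge_\fb\to R^\wedge_\fb$ is an isogeny by Lemma~\ref{lem:bounded}(3).

Extension of scalars along $R\to R^\wedge_\fb$ is an equivalence on modules supported over $T$. Indeed, its unit is an equivalence on the generator $R\otimes_A\Kos_1$, and its right adjoint is conservative and preserves colimits. The same applies to $A$. So the map in the statement is
\[
F(A^\wedge_\fb\on T)\longrightarrow F(R^\wedge_\fb\on T).
\]
By (S3), this is the map on total fibres of the cubes obtained by inverting subsets of $\{e_1,\dots,e_q\}$. At each vertex we have an isogeny of connective algebras, so Proposition~\ref{prop:affine} applies.
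\end{proof}

\begin{prop}\label{prop:affine-fibres}
Suppose that $Z=V(g)$. Let $f\colon Y\to X$ be an isogeny which is an isomorphism over $U$. If all fibres of $\ol Y\to\cla X$ are affine, then $F(X)\to F(Y)$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $Y_N$ be as in Lemma~\ref{lem:YN}. By (S1) and Proposition~\ref{prop:affine}, $F(Y)\to F(Y_N)$ is a weak equivalence. By (S1) again, $\Gamma(Y,\cO)\to\Gamma(Y_N,\cO)$ is an isogeny. We may therefore replace $Y$ by any $Y_N$.

For a prime $\fp\subseteq\pi_0A$, the spectrum of the residue field at $\fp$ is the limit of the schemes $T=\Spec(\pi_0A[h^{-1}]/\fb)$, where $h\notin\fp$ and $\fb\subseteq\fp$ is finitely generated. So the fibre of $\ol Y$ at $\fp$ is the limit of the classical fibre products $\cla Y_N\times_{\cla X}T$ over all $N$ and $T$. As the limit is affine, one of these terms is affine. The constructible topology of $X$ is quasi-compact. After replacing $Y$ by $Y_N$ for large $N$, we may thus assume that $X$ is covered by finitely many schemes $T_i=\Spec(\pi_0A[h_i^{-1}]/\fb_i)$ over which $\cla Y$ is affine.

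Let $S\subseteq\pi_0A$ be the finite set consisting of the $h_i$ and of generators of the $\fb_i$. For $h\in\pi_0A$ and a finitely generated ideal $\fb$, put
\[
D(h,\fb)=\fib\bigl(F(X[h^{-1}]\on V(\fb))\to F(Y[h^{-1}]\on V(\fb))\bigr).
\]
For every $e\in\pi_0A$, localization gives a fibre sequence
\[
D(h,\fb+(e))\longrightarrow D(h,\fb)\longrightarrow D(he,\fb).
\]
Apply this to the elements of $S$ in turn. We find that $D(1,0)$ is a finite extension of objects $D(h,\fb)$, where $\fb$ is generated by a subset of $S$ and $h$ is the product of the remaining elements of $S$.

For such a pair, the scheme $T=\Spec(\pi_0A[h^{-1}]/\fb)$ is either empty or maps to one of the $T_i$. Indeed, if a point of $T$ lies in $T_i$, then the generators of $\fb_i$ belong to the chosen subset and $h_i$ does not. In both cases $\cla Y$ is affine over $T$. Lemma~\ref{lem:stratum}, applied over $A[h^{-1}]$, shows that $D(h,\fb)$ is weakly zero. Hence so is $D(1,0)$.
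\end{proof}

We can now prove the descent theorem.

\begin{thm}\label{thm:descent}
Let $k$ be a connective $\E_\infty$-ring and $E$ a convergent $k$-linear localizing invariant. Let $f\colon Y\to X$ be a morphism of spaces over $k$, and let $Z\subseteq|X|$ be closed with quasi-compact complement. If $f$ is an isomorphism outside $Z$ and an isogeny along $Z$, then $E$ satisfies pro-descent for $f$.
\end{thm}

\begin{proof}
The hypotheses on $f$ are stable under base change by Lemma~\ref{lem:bounded}(1). The total fibre of \eqref{eq:square}, as a functor of spaces \'etale over $X$, sends excision squares to cartesian squares. By (S1), we may assume that $X=\Spec(A)$ and $Z=V(g_1,\dots,g_r)$.

We first treat the case $Z=V(g)$. Let $\fa$ be the ideal of Proposition~\ref{prop:flatten}.

\begin{claim}
Let $X'=\Spec(A')$ be affine over $X$, and put $Y'=Y\times_XX'$. Suppose that $\fa\,\pi_0A'=(a_1,\dots,a_s)$, where $a_1$ divides a power of $g$. Then $F(X')\to F(Y')$ is a weak equivalence.
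\end{claim}

We argue by induction on $s$. For $s=1$, combine Propositions~\ref{prop:flatten} and~\ref{prop:affine-fibres}. For $s\geq2$, let $\widetilde X\to X'$ be the Laurent blowup of $(a_1,a_2)$, and consider the square
\[
\begin{tikzcd}
F(X')\ar[r]\ar[d] & F(\widetilde X)\ar[d]\\
F(Y')\ar[r] & F(Y'\times_{X'}\widetilde X).
\end{tikzcd}
\]
The horizontal maps are weak equivalences by Proposition~\ref{prop:laurent}. In $\pi_0B_1$ and $\pi_0B_{12}$, the ideal $\fa$ is generated by $a_1,a_3,\dots,a_s$. In $\pi_0B_2$, it is generated by $a_2,a_3,\dots,a_s$, and there $a_2$ divides $a_1$, hence a power of $g$. So the inductive hypothesis applies to the two charts of $\widetilde X$ and to their intersection. By Zariski descent, the right vertical map is a weak equivalence, and the Claim follows.

Since $\fa$ contains a power of $g$, the Claim applies to $X'=X$. This settles the case $Z=V(g)$.

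For general $Z$, we use induction on $r$. If $r=0$, then $F=0$. Otherwise, let $Z'=V(g_1)$, and let $\{A'_m\}$ be the completion tower of $A$ along $Z'$. The pro-algebras $\{A'_m\otimes_AA_n\}_{m,n}$ and $\{A_n\}_n$ corepresent the same functor, so they are equivalent. For each space $W$ over $A$, this gives a natural fibre sequence in $\Pro(\Sp)$
\[
F_{Z'}(W)\longrightarrow F_Z(W)\longrightarrow\lim_mF_Z(W\times_AA'_m).
\]
The morphism $f$ is an isomorphism outside $Z'$ and an isogeny along $Z'$. By the first part of the proof, it induces a weak equivalence on the left-hand term. In $\Spec(A'_m)$, the preimage of $Z$ is defined by $g_2,\dots,g_r$. By induction, $f$ induces a weak equivalence on each term of the limit, and hence on the limit. It therefore induces one on the middle term.
\end{proof}

\section{Necessity of the criterion}\label{sec:converse}

In this section, $X=\Spec(A)$, and $f\colon Y\to X$ is a morphism of spaces which is an isomorphism outside $Z=V(I)$. We write
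\[
X_n=\Spec(A_n),\qquad Y_n=Y\times_XX_n,\qquad J=\fib(A\to\Gamma(Y,\cO_Y)).
\]
By (S2), $J$ is bounded below and supported on $Z$, and $J\otimes_AA_n=\fib(A_n\to\Gamma(Y_n,\cO))$. So Lemma~\ref{lem:formal-functions} says that $f$ is an isogeny if and only if the functor $\Gamma(-,\cO)$ satisfies pro-descent for $f$.

\begin{lemma}\label{lem:retract}
As a functor from spaces to spectra, $\Gamma(-,\cO)$ is a retract of $\THH$. On spaces over $\Q$, it is also a retract of cyclic homology $\HC=\HH(-/\Q)_{hS^1}$.
\end{lemma}

\begin{proof}
For a space $W$, the object $\cO_W\in\Perf(W)$ gives a natural map $\Gamma(W,\cO)=\End(\cO_W)\to\THH(W)$. For an $\E_\infty$-ring $B$, the map $B\to\THH(B)$ has the multiplication map as a natural left inverse. Restriction to all affine spaces over $W$ therefore defines
\[
\THH(W)\longrightarrow\lim_{\Spec(B)\to W}\THH(B)\longrightarrow\lim_{\Spec(B)\to W}B=\Gamma(W,\cO).
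\]
By naturality, this is left inverse to the first map. Over $\Q$, the multiplication $\HH(B/\Q)\to B$ is equivariant for the trivial $S^1$-action on $B$. It thus factors through $\HC(B)$, and the same argument applies.
\end{proof}

\begin{prop}\label{prop:THH}
If $\THH$ satisfies pro-descent for $f$, then $f$ is an isogeny.
\end{prop}

\begin{proof}
A retract of a weakly cartesian square is weakly cartesian. Apply Lemmas~\ref{lem:retract} and~\ref{lem:formal-functions}.
\end{proof}

Let $\bS_m=\bS\oplus\Sigma^m\bS$ be the trivial square-zero extension of the sphere spectrum.

\begin{prop}\label{prop:K-universal}
If $K$-theory satisfies pro-descent for the base change of $f$ to $A\otimes\bS_m$ for all $m\geq1$, then $f$ is an isogeny.
\end{prop}

\begin{proof}
Consider the localizing invariants
\[
G_m(\cC)=\Omega^{m+1}\fib\bigl(K(\cC\otimes\Perf(\bS_m))\to K(\cC)\bigr).
\]
Each $G_m$ is a retract of a shift of $K(-\otimes\Perf(\bS_m))$, so it satisfies pro-descent for $f$. The pullbacks $\bS_m=\bS\times_{\bS_{m+1}}\bS$ give maps $G_m\to G_{m+1}$. The Dennis trace induces a natural map $\colim_mG_m\to\THH$. By the theorem of Dundas and McCarthy, this map is an equivalence on connective $\E_1$-rings; see \cite{DM} and \cite[\S5.3.5]{DGM}.

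We need the convergence to be uniform. For a connective ring $R$, the multiplication $R\otimes_{R\otimes\bS_m}R\to R\otimes\bS_{m+1}$ is $(2m+2)$-connective. Moreover, $K$-theory raises the connectivity of such a map by one \cite[Lemma~2.4]{LT}. By Theorem~\ref{thm:LT}, the map $G_m(R)\to G_{m+1}(R)$ is therefore at least $m$-connective. Hence so is $G_m(R)\to\THH(R)$.

By (S1), there is an integer $d$, depending only on $Y$, such that $G_m\to\THH$ is $(m-d)$-connective on $X$, $Y$, $X_n$, and $Y_n$ for all $m$ and $n$. So any given truncation of the total fibre of \eqref{eq:square} is the same for $\THH$ as for $G_m$ with $m$ large. Thus $\THH$ satisfies pro-descent for $f$, and Proposition~\ref{prop:THH} applies.
\end{proof}

\begin{prop}\label{prop:K-char0}
If $A$ is a $\Q$-algebra and $K$-theory satisfies pro-descent for $f$, then $f$ is an isogeny.
\end{prop}

\begin{proof}
For a functor $G$ from spaces to spectra, put
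\[
C_n(G)=\fib(G(X_n)\to G(Y_n)),\qquad C'_n(G)=\fib(C_n(G)\to C_1(G)).
\]
Call a tower of spectra \emph{steady} if all its pro-homotopy groups are isomorphic to constant ones. Constant pro-groups are closed under kernels, cokernels, extensions, and retracts. So $\{C_n(G)\}$ is steady if and only if $\{C'_n(G)\}$ is. By assumption, $\{C_n(K)\}$ is weakly equivalent to a constant pro-spectrum. Hence $\{C'_n(K)\otimes\Q\}$ is steady.

On $\Q$-linear categories there are natural maps $K\otimes\Q\to\HN\leftarrow\Sigma\HC$, where $\HN$ is negative cyclic homology. By Goodwillie's theorem \cite{Goodwillie}, they induce equivalences on the relative terms of any map of connective $\Q$-algebras which on $\pi_0$ is surjective with nilpotent kernel. This applies to $B\otimes_AA_n\to B\otimes_AA_1$ for every connective $\E_\infty$-$A$-algebra $B$. By (S1), we obtain an equivalence of towers $\{C'_n(K)\otimes\Q\}\simeq\{\Sigma C'_n(\HC)\}$.

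It follows that $\{C_n(\HC)\}$ is steady. By Lemma~\ref{lem:retract}, so is its retract $\{J\otimes_AA_n\}$. Now Lemma~\ref{lem:formal-functions} shows that $J$ has bounded torsion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Theorem~\ref{thm:descent} and Lemma~\ref{lem:bounded}(1) give (1)$\Rightarrow$(2). Condition (2) implies (3), (4), and (5), because $\THH$ and $K$ are convergent \cite[Ex.~2.6]{LT}. Condition (1) can be checked on the $X_\alpha$. It follows from (3) by Proposition~\ref{prop:THH}, from (4) by Proposition~\ref{prop:K-universal}, and, over $\Q$, from (5) by Proposition~\ref{prop:K-char0}.
\end{proof}

The next example shows that the conclusion of Theorem~\ref{thm:descent} cannot hold for all localizing invariants, nor in the strict sense.

\begin{ex}\label{ex:convergent}
Let $A$ be the trivial square-zero extension of $\Z[t]$ by $J=\bigoplus_{j\geq1}\Sigma^j\Z[t]/t^j$. Then $f\colon\Spec(\Z[t])\to\Spec(A)$ is an lafp closed immersion of Noetherian derived schemes, and an isomorphism outside $Z=V(t)$. Let $E=\bigoplus_{j\geq1}\Sigma^{-j}\THH$. If $E$ satisfied pro-descent for $f$, then by Lemma~\ref{lem:retract} the map
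\[
\bigoplus_j\pi_jJ\longrightarrow\bigoplus_j\pi_j(J\otimes_AA_n)
\]
would be injective for some $n$. This is impossible, since $t^n$ kills the target but not the source. It also follows that \eqref{eq:square} for $\THH$ is not cartesian in $\Pro(\Sp)$. Otherwise it would remain so under the exact functor $M\mapsto\bigoplus_j\Sigma^{-j}M$.
\end{ex}

\section{Applications}\label{sec:applications}

\subsection{Proper morphisms}

\begin{proof}[Proof of Corollary~\ref{corB}]
The sheaf $f_*\cO_Y$ is almost perfect by \cite[Thm.~5.6.0.2]{SAG}. So $\fib(\cO_X\to f_*\cO_Y)$ is almost perfect and supported on $Z$. By Lemma~\ref{lem:bounded}(2), $f$ is an isogeny.
\end{proof}

By Remark~\ref{rem:derived}, this contains \cite[Thm.~A, Thm.~4.6]{KeST}.

\begin{proof}[Proof of Corollary~\ref{corC}]
Let $\ol Y$ be the schematic closure of $U$ in $Y$. Its ideal is coherent and supported over $Z$, so $\ol Y\to Y$ is an isogeny. By (S1), $f$ is an isogeny if and only if $\ol Y\to X$ is. If $\ol Y\to X$ is proper, then it is an isogeny by Grothendieck's finiteness theorem.

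Conversely, suppose that $f$ is an isogeny. Since $U$ is dense in $\ol Y$, we may use the refined valuative criterion \cite[Limits of Schemes, Refined Noetherian valuative criteria]{stacks}. It suffices to show the following: for a discrete valuation ring $V$ with fraction field $L$, every morphism $\Spec(V)\to X$ sending the generic point into $U$ lifts uniquely to $\ol Y$. We may assume that the closed point maps to $Z$.

The derived base change $Y_V\to\Spec(V)$ is an isogeny along the closed point. It is also lafp, so $\cO_{Y_V}$ has coherent homotopy sheaves. Let $W\subseteq\cla Y_V$ be the schematic closure of the generic fibre $\Spec(L)$. By coherence, $W\to Y_V$ is an isogeny, and hence so is $W\to\Spec(V)$.

The local ring of $W$ at a point of the special fibre is a subring of $L$ dominating $V$, so it equals $V$. Thus $W$ consists of some number $d\geq0$ of copies of $\Spec(V)$, glued along $\Spec(L)$, and $d$ is the number of lifts. The cofibre of $V\to\Gamma(W,\cO)$ is $L/V$ if $d=0$, and $\Sigma^{-1}(L/V)^{d-1}$ if $d\geq1$. It has bounded torsion only if $d=1$.
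\end{proof}

\subsection{Tate rings}

\begin{proof}[Proof of Corollary~\ref{corD}]
The element $g$ is a non-zero divisor on $A$ and on $Y$, so the quotients by $g^n$ agree with the derived quotients. By Remark~\ref{rem:derived} and Theorem~\ref{thmA}, the square is weakly cartesian for all convergent $E$ if and only if $J=\fib(A\to\Gamma(Y,\cO_Y))$ has bounded torsion.

By Lemma~\ref{lem:formal-functions}, this holds if and only if the $g$-adic completion $J^\wedge$ has bounded torsion. The homotopy groups of $J^\wedge$ are derived $g$-complete. A derived $g$-complete module which vanishes after inverting $g$ is killed by a power of $g$ \cite{Bhatt}. So the condition is equivalent to $J^\wedge[g^{-1}]=0$.

The module $J$ is represented by the augmented \v{C}ech complex of the covering of $Y$ by the charts $\Spec(A[\fa/a_i])$. Its terms are $g$-torsion free, so $J^\wedge$ is obtained by completing them classically. The completed coordinate rings of the charts and their intersections are rings of definition for the rational subsets $\{|a_j|\leq|a_i|\text{ for all }j\}$ and their intersections. Hence $J^\wedge[g^{-1}]$ is the augmented \v{C}ech complex of the rational covering. This proves the equivalence.

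If $R$ is sheafy, this complex is exact by \cite[Thm.~2.4.23]{KL}. Perfectoid Tate rings are sheafy; see \cite[Thm.~6.3]{Scholze} and \cite[\S3.6]{KL}.
\end{proof}

\end{document}
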